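# A short proof that highly connected graphs have highly connected spanning bipartite subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(k,n)$ be the least $s$ such that every $s$-connected graph on $n$ vertices has a spanning bipartite $k$-connected subgraph. We give a short, self-contained proof that $f(k,n)\le 90k+45\log_2 n$. This implies all three parts of a theorem of Yuster, with his constants. It also gives an explicit form of the best known asymptotic bound, due to Christoph, Hunter and Sudakov. The proof consists of one colour swap and one first-moment estimate.

## 1. Introduction

Graphs are finite and simple, and $\log=\log_2$. A graph is *$k$-connected* if it has more than $k$ vertices and remains connected after the deletion of any set of fewer than $k$ vertices. For $1\le k\le n/2$, let $f(k,n)$ be the least integer $s$ such that every $s$-connected graph on $n$ vertices has a spanning bipartite $k$-connected subgraph. Spanning trees give $f(1,n)=1$, and $K_{k,n-k}\subseteq K_n$ gives $f(k,n)\le n-1$.

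### Previous results

Thomassen [5] conjectured that $f(k,n)$ is bounded by a function of $k$ alone. Delcourt and Ferber [3] proved $f(k,n)\le 10^{10}k^3\log n$. Yuster improved this as follows.

**Theorem A** (Yuster [6]).

* **(a)** For all $1\le k\le n/2$, we have $f(k,n)\le 22k^2\log n$.
* **(b)** For $0\le\alpha<1$ and sufficiently large $n$, if $k=\lfloor n^\alpha\rfloor$, then $f(k,n)\le 9n^{(1+\alpha)/2}\le 9\sqrt{n(k+1)}$.
* **(c)** For $0<c<1/2$ and sufficiently large $n$, if $k=\lfloor cn\rfloor$, then $f(k,n)\le 30\sqrt c\,n\le 30\sqrt{n(k+1)}$.

Two further improvements appeared in 2026. Gutin, Hao and Zhou [4] proved $f(k,n)\le 6(k-1)\log\frac{n}{k-1}$ for $k\ge2$. Christoph, Hunter and Sudakov [2, Theorem 1.6] proved that every $s$-connected graph with $s=\omega(\log n)$ has a spanning bipartite $\Omega(s)$-connected subgraph.

### What is new

**Theorem 1.** *Let $k\ge1$ be an integer, and let $G$ be an $s$-connected graph on $n$ vertices with $s\ge 45(2k-1+\log n)$. Then $G$ has a spanning bipartite $k$-connected subgraph. In particular,*
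$$f(k,n)\le 90k+45\log n\qquad\text{for all }1\le k\le n/2.$$

Theorem A follows by arithmetic (Section 3). The order of magnitude in Theorem 1 is that of [2], and the bound of [4] is numerically smaller when $k$ or $n/k$ is small. Our contribution is the simpler proof, together with its explicit constants.

The proofs in [6] and [4] partition the graph into as few singletons and large bipartite $k$-connected pieces as possible. They then find matchings leaving the pieces, recolour the pieces at random, and extract a family of pieces that can be merged. The extraction uses a digraph lemma from [3] and a variant of it in [6], and a weighted potential function in [4]. Our proof has no such partition or extraction, and it treats all ranges of $k$ at once.

The proof in [2] uses *thinning and sprinkling*. It has to exclude two obstructions in a random bipartite subgraph: the presence of three components, and a component in which some vertex of $G$ has few neighbours. The sprinkling method, as set out in [2, Sections 2–3], exposes vertices adaptively over many rounds. It uses Menger's theorem, binomial tail bounds and a doubling lemma. We simplify this approach in two ways.

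1. A single colour swap shows that it is enough for the components to be dominating sets with more than one vertex (Lemma 2). We need not bound the number of components or find many neighbours in them.
2. The expected number of non-dominating components satisfies a differential inequality, by linearity of expectation (Lemma 3). This replaces the whole sprinkling process. It needs neither Menger's theorem nor a concentration inequality.

We take three ideas from [2]: studying how components dominate $G$, using the independence of a vertex at distance two from a component, and the thinning step that ends Section 2. Counting components while vertices are added at random appears in the work of Censor-Hillel, Ghaffari and Kuhn [1]. Swapping colours on one side of a cut is the classical maximum-cut argument. No result of these papers is used.

## 2. Proof of Theorem 1

Let $G$ have vertex set $V$, with $|V|=n$. A *colouring* is any map $V\to\{\text{red},\text{blue}\}$. Given a colouring, let $H$ be the spanning bipartite subgraph of $G$ formed by the edges whose ends have different colours. We identify components with their vertex sets.

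Write $N[C]$ for the set $C$ together with all its neighbours in $G$. The set $C$ is *dominating* if $N[C]=V$. Thus domination always refers to $G$, and a superset of a dominating set is dominating.

Call a set $U\subseteq V$ **good** for the colouring if $H[U]$ has no isolated vertex and every component of $H[U]$ is dominating.

### The colour swap

**Lemma 2.** *Let $G$ have minimum degree at least $3k$. Suppose there is a colouring for which $V\setminus Z$ is good whenever $|Z|\le 2k-2$. Then $G$ has a spanning bipartite $k$-connected subgraph.*

**Proof.** If $H$ is $k$-connected, we are done. Otherwise there is a partition $V=A\cup K\cup B$ with $|K|\le k-1$, with $A$ and $B$ nonempty, and with no edge of $H$ between $A$ and $B$. Every vertex has at least $2k-1$ neighbours in $H$, since deleting these neighbours isolates it. Hence $|A|,|B|\ge k$.

Swap red and blue on $A$. Each vertex of $K$ has at least $2k$ $G$-neighbours outside $K$, so $k$ of them now share a colour. Give that vertex the other colour. Let $H'$ be the bipartite graph of the new colouring. It contains $H-K$. It also contains every edge of $G$ between $A$ and $B$, because all these edges were monochromatic before the swap.

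Let $L\subseteq V$ with $|L|\le k-1$, and put $Z=K\cup L$. Each component of $H-Z$ lies in $A$ or in $B$, and both kinds occur because $|A|,|B|\ge k$. These components are dominating. So each component in $A$ is joined to each component in $B$ by an edge of $G$, and that edge belongs to $H'$. Thus $H'-Z$ is connected.

Finally, each vertex of $K\setminus L$ has at least $k$ $H'$-neighbours outside $K$, and so has one outside $Z$. Hence $H'-L$ is connected. ∎

### The first-moment estimate

**Lemma 3.** *Let $G$ be $s$-connected. Choose a colouring and a set $W\subseteq V$ independently and uniformly at random. Then*
$$\Pr(W\text{ is not good})\le n e^{-s/64}.$$

**Proof.** More generally, let $W$ contain each vertex independently with probability $p\in[0,1]$. We put $p=1/2$ at the end. Let $b(U)$ be the number of non-dominating components of $H[U]$, and let
$$F(p)=\mathbb E\,b(W),$$
where the expectation is over both the colouring and $W$. Write $W+x=W\cup\{x\}$ and $W-x=W\setminus\{x\}$.

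For $x\in V$, let $I_x$ be the indicator of the event that $x$ has no $H$-neighbour in $W$. Since $x$ has degree at least $s$ in $G$,
$$\mathbb E\,I_x\le(1-p/2)^s\le e^{-sp^2/16}.\tag{1}$$
Say that $x$ *links* a set $C$ if $C$ is a non-dominating component of $H[W-x]$ and $x$ has $H$-neighbours both in $C$ and in $W\setminus C$. Let $m_x$ be the number of sets that $x$ links.

*Step 1: links reduce $b$.* We claim that
$$b(W+x)-b(W-x)\le I_x-\tfrac12 m_x.\tag{2}$$
Consider the components of $H[W-x]$ in which $x$ has an $H$-neighbour. Adding $x$ merges them with $x$ into one component $D$, and leaves the other components unchanged.

* If there are none, then $m_x=0$, $I_x=1$, and $b$ rises by at most $1$.
* If there is exactly one, then $m_x=0$ and $b$ does not rise.
* If there are at least two, then exactly $m_x$ of them are non-dominating. If $D$ is dominating, $b$ drops by $m_x$. Otherwise none of them is dominating, so $m_x\ge2$ and $b$ drops by $m_x-1\ge m_x/2$.

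*Step 2: there are many links.* We claim that
$$\sum_{x\in V}\mathbb E\,m_x\ge \frac{sp}{4}F(p).\tag{3}$$
Fix a nonempty non-dominating set $C$, and put $Y=V\setminus N[C]\neq\emptyset$. Let $X$ be the set of vertices of $N[C]$ with a $G$-neighbour in $Y$. Then $X$ is disjoint from $C\cup Y$ and separates $C$ from $Y$ in $G$. Hence $|X|\ge s$.

Fix $x\in X$, and fix $G$-neighbours $a\in C$ and $y\in Y$ of $x$. Let $\mathcal E$ be the event that $C$ is a component of $H[W-x]$. It depends only on the random choices (colour and membership of $W$) at the vertices of $N[C]\setminus\{x\}$. This set contains neither $x$ nor $y$. So, given those choices, the probability that
$$ax\in E(H),\qquad xy\in E(H),\qquad y\in W$$
is $\frac12\cdot\frac12\cdot p$. If this happens and $\mathcal E$ holds, then $x$ links $C$. Also, since $x\notin C$, the event $\mathcal E$ holds whenever $C$ is a component of $H[W]$. Therefore
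$$\Pr(x\text{ links }C)\ \ge\ \frac p4\Pr(\mathcal E)\ \ge\ \frac p4\Pr\bigl(C\text{ is a component of }H[W]\bigr).$$
Summing over $x\in X$, and then over $C$, gives (3).

*Step 3: integrate.* If each vertex $x$ is given its own probability $p_x$ of lying in $W$, then $\mathbb E\,b(W)$ is affine in $p_x$, with slope $\mathbb E[b(W+x)-b(W-x)]$. The chain rule therefore gives the equality below (the Margulis–Russo formula), and (1)–(3) give the inequality:
$$F'(p)=\sum_{x\in V}\mathbb E\bigl[b(W+x)-b(W-x)\bigr]\le ne^{-sp^2/16}-\frac{sp}{8}F(p).$$
Equivalently, $\bigl(e^{sp^2/16}F(p)\bigr)'\le n$. Since $F(0)=0$, we obtain
$$F(p)\le np\,e^{-sp^2/16}.$$
By (1), the expected number of isolated vertices of $H[W]$ is $\sum_x p\,\mathbb E I_x\le np\,e^{-sp^2/16}$. Adding the two expectations gives $\Pr(W\text{ is not good})\le 2np\,e^{-sp^2/16}$. Now put $p=1/2$. ∎

### Conclusion

**Proof of Theorem 1.** Since $45/64>\ln2$, the hypothesis on $s$ gives $ne^{-s/64}<2^{-(2k-1)}$. By Lemma 3 and averaging, we can fix a colouring for which the proportion of subsets of $V$ that are not good is less than $2^{-(2k-1)}$.

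Suppose that $V\setminus Z$ is not good for some $Z$ with $|Z|\le2k-2$. Choose a vertex $u$ whose component in $H-Z$ is a single vertex or is non-dominating. Whenever $u\in W\subseteq V\setminus Z$, the component of $u$ in $H[W]$ is contained in that component, so $W$ is not good. These sets $W$ form a proportion $2^{-|Z|-1}\ge2^{-(2k-1)}$ of all subsets of $V$, a contradiction.

Since $G$ has minimum degree at least $s\ge3k$, Lemma 2 now gives the required subgraph. The bound on $f(k,n)$ follows by taking $s=\lfloor 90k+45\log n\rfloor$. ∎

## 3. Deduction of Theorem A

**(a)** The case $k=1$ follows from $f(1,n)=1$, so let $k\ge2$. If $n<32$, then $f(k,n)\le n-1<22k^2\log n$. If $n\ge32$, then $\log n\ge5$, and Theorem 1 gives
$$f(k,n)\le(18k+45)\log n\le22k^2\log n.$$

**(b)** Theorem 1 gives $f(k,n)\le90n^\alpha+45\log n$. This is $o\bigl(n^{(1+\alpha)/2}\bigr)$, because $0\le\alpha<1$.

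**(c)** If $c\ge1/900$, then $f(k,n)<n\le30\sqrt c\,n$. If $c<1/900$, then $90c<3\sqrt c$, so for sufficiently large $n$ Theorem 1 gives
$$f(k,n)\le3\sqrt c\,n+45\log n\le30\sqrt c\,n.$$

The final inequalities in (b) and (c) hold because $n^\alpha<k+1$ and $cn<k+1$, respectively. ∎

## References

[1] K. Censor-Hillel, M. Ghaffari and F. Kuhn, *A new perspective on vertex connectivity*, Proc. 25th ACM–SIAM Symposium on Discrete Algorithms (2014), 546–561. arXiv:1304.4553.

[2] M. Christoph, Z. Hunter and B. Sudakov, *Thinning and sprinkling: from robust sampling to almost Hamiltonicity*, arXiv:2609.30165 (2026).

[3] M. Delcourt and A. Ferber, *On a conjecture of Thomassen*, Electron. J. Combin. 22 (2015). arXiv:1410.4902.

[4] G. Gutin, Y. Hao and Y. Zhou, *An $O(k\log(n/k))$ bound on spanning bipartite connectivity*, arXiv:2609.23262 (2026).

[5] C. Thomassen, *Configurations in graphs of large minimum degree, connectivity, or chromatic number*, Ann. New York Acad. Sci. 555 (1989), 402–412.

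[6] R. Yuster, *Highly connected graphs have highly connected spanning bipartite subgraphs*, Electron. J. Combin. 31(1) (2024), P1.67. arXiv:2403.15599.
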